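\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Jac}{Jac}

\title[Slice sampling without coherence]{Slice sampling and the topology of random complete intersections in arbitrary invariant ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\RP^n$ be the common zero set of $k<n$ random homogeneous polynomials whose joint law is centered Gaussian and orthogonally invariant. We determine the expected number of components of $X$, and its expected total Betti number, up to constants depending only on $n$. The degrees, the weights and the correlations between the equations are arbitrary. The answer is read off from the finite set $X\cap\RP^k$, through its mean cardinality and its nearest neighbour distribution. For $k=1$ this removes the coherence assumption from the slice sampling theorem of Fyodorov, Lerario and Lundberg: their lower bound always holds, and we characterize when their upper bound does.

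We also obtain an asymptotic equality. Whenever $\EE b_0(X)\to\infty$, it is asymptotic to $\vol(\RP^n)$ times the Nazarov--Sodin constant of the Euclidean field with the same weights. No scaling limit is assumed.
\end{abstract}

\maketitle

\section{Introduction}

The degree of a smooth real hypersurface says little about its topology, and the probabilistic version of Hilbert's Sixteenth Problem asks what happens on average. The answer depends on the measure. A hypersurface of degree $d$ in $\RP^n$ has on the order of $d^{n/2}$ components in the Kostlan model \cite{GW1}, and of $d^n$ in the real Fubini--Study model \cite{LL}.

Both models are Gaussian and orthogonally invariant. Such ensembles are parametrized by the weights $p_d(\ell)$ that they give to the spherical harmonics of degree $\ell$ \cite{Kostlan}. Fyodorov, Lerario and Lundberg \cite{FLL} asked how to read the order of $\EE b_0(X)$ from these weights. They answered the question for \emph{coherent} families, in which $d^\lambda p_d(d^\lambda x)$ converges to a nonzero limit under a subgaussian bound, for some $0<\lambda\le1$. Their slice sampling theorem states that
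\begin{equation}\label{eq:FLL}
c\,[\EE b_0(X\cap\RP^1)]^n\le \EE b_0(X)\le C\,[\EE b_0(X\cap\RP^1)]^n,
\end{equation}
with constants that depend on the family. Coherence places the whole spectrum at the single scale $\ell\approx d^\lambda$. We are led to ask:
\[
\emph{What does a slice say about $X$ if nothing is assumed about the weights?}
\]

We answer this in every codimension. Fix $1\le k<n$ and put $m=n-k$. An \emph{invariant ensemble} is a centered Gaussian vector $f=(f_1,\dots,f_k)$ of homogeneous polynomials in $n+1$ variables, of any degrees, whose law is invariant under $O(n+1)$. The spaces of spherical harmonics are absolutely irreducible and pairwise inequivalent. Hence, by Schur's lemma, on $S^n$ we have
\begin{equation}\label{eq:f}
f=\sum_{\ell\ge0}A_\ell^{1/2}h_\ell .
\end{equation}
Here the $A_\ell$ are positive semidefinite $k\times k$ matrices, finitely many of them nonzero. The $k$ coordinates of $h_\ell$ are random spherical harmonics of degree $\ell$ and unit variance, and all of these are independent. Set
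\[
\lambda_\ell=\sqrt{\ell(\ell+n-1)},\qquad \Lambda_\ell=\frac{\lambda_\ell^2}{n}A_\ell,\qquad A=\sum_\ell A_\ell,\qquad \Lambda=\sum_\ell\Lambda_\ell .
\]
We always assume that $\Lambda$ is invertible. Otherwise some combination of the equations is constant on the sphere, so that the zero set is almost surely empty or an equation is redundant.

Let $X=\{f=0\}\subset\RP^n$, and let $X_p=X\cap\RP^{k+p}$ be its slice of dimension $p$, for $0\le p\le m$. The finite set $X_0$ provides two statistics:
\begin{align*}
\delta&=\EE\#X_0=(\det\Lambda/\det A)^{1/2},\\
F(r)&=\delta^{-1}\,\EE\#\{x\in X_0:\ 0<\operatorname{dist}(x,x')\le r\text{ for some }x'\in X_0\}.
\end{align*}
From the weights we form
\[
w_j=\frac1k\sum_{2^j\le\ell<2^{j+1}}\tr(\Lambda^{-1}\Lambda_\ell),\qquad S_p=\sum_{j\ge0}2^{jp}\,w_j^{1+p/2}.
\]
Thus $w_j$ is the share of the gradient carried by the $j$-th dyadic block of frequencies, and $S_0=\sum w_j=1$.

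We write $b$ for the total Betti number over any fixed field, and $N_\Sigma$ for the number of components diffeomorphic to $\Sigma$. The sign $\asymp$ means that the ratio of the two sides lies between positive constants \emph{depending only on $n$}.

\begin{thm}[Slice sampling]\label{thm:main}
For every invariant ensemble,
\begin{equation}\label{eq:main}
\EE b_0(X)\asymp\EE b(X)\asymp\delta S_m\asymp\delta\left(1+\int_0^1F(r)^{1+m/2}\,\frac{dr}{r^{m+1}}\right).
\end{equation}
The same holds with $X_p$ and $p$ in place of $X$ and $m$, for $1\le p\le m$.

Moreover, for every closed connected hypersurface $\Sigma\subset\RR^{m+1}$ there are $c_\Sigma,C_\Sigma>0$, depending only on $n$ and $\Sigma$, such that $\EE N_\Sigma(X)\ge c_\Sigma\delta S_m$ whenever $S_m\ge C_\Sigma$. In particular $\EE b_i(X)\asymp\delta S_m$ for every $0\le i\le m$, once $S_m$ exceeds a constant depending only on $n$.
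\end{thm}

So one finite slice always determines the order of $\EE b_0(X)$, provided that we record the spacing of its points as well as their number. The next statement says exactly what remains of \eqref{eq:FLL}.

\begin{cor}\label{cor:slices}
\textup{(i)} Every invariant ensemble satisfies $\EE b_0(X)\ge c_n\delta^{n/k}$. A family of ensembles satisfies $\EE b_0(X)=O(\delta^{n/k})$ if and only if $S_m=O(\delta^{m/k})$.

\textup{(ii)} Let $k=1$. If $\delta\ge1$, there are numbers $1\le q_1\le\dots\le q_n$ such that
\[
\EE b_0(X\cap\RP^s)\asymp q_1q_2\cdots q_s\qquad(1\le s\le n).
\]
Conversely, for any $1\le q_1\le\dots\le q_n$ some invariant ensemble satisfies these relations.
\end{cor}

The inequalities \eqref{eq:FLL} correspond to the case in which all the $q_s$ are comparable. Taking only $q_n$ large shows that the mean component counts of all the proper slices together give no upper bound for $\EE b_0(X)$.

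We can also pass from the order of growth to an asymptotic equality. Let $\J(y)$ be the average of $e^{i\langle y,\xi\rangle}$ over $\xi\in S^{n-1}$. The \emph{flat model} of \eqref{eq:f} is the stationary field
\[
f^\flat(y)=\sum_\ell A_\ell^{1/2}h^\flat_\ell(\lambda_\ell y),\qquad y\in\RR^n,
\]
where the coordinates of the $h^\flat_\ell$ are independent centered Gaussian fields with covariance $\J(y-y')$. For a set $\T$ of diffeomorphism types, let $N_\T(X)$ count the components with type in $\T$. Let $\nu_\T(f^\flat)$ be the limit, as $R\to\infty$, of the mean number of such components of $\{f^\flat=0\}$ contained in a ball of radius $R$, divided by the volume of the ball. When $\T$ contains all types this is the Nazarov--Sodin constant $\nu(f^\flat)$.

\begin{thm}[Asymptotics without a scaling limit]\label{thm:asymp}
Fix $n$. Uniformly over all invariant ensembles and all $\T$,
\[
\EE N_\T(X)=\vol(\RP^n)\,\nu_\T(f^\flat)+o(\delta S_m)\qquad\text{as }S_m\to\infty .
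\]
In particular $\EE b_0(X)\sim\vol(\RP^n)\,\nu(f^\flat)$ along every sequence of invariant ensembles for which $\EE b_0(X)\to\infty$.
\end{thm}

In this generality the expectation cannot be replaced by a law of large numbers. In Example \ref{ex:two} the mean grows like a power of the degree, while $X$ is connected with probability tending to one. For the higher Betti numbers we prove only the order of growth.

\subsection{Comments on the proof}
The upper bound in \cite{FLL} counts critical points. This brings in the fourth spectral moment, which can be far too large. We instead attach to each $x\in X$ a radius $\rho(x)$ within which $X$ is an almost flat disc, and bound $b(X)$ by $\int_X\rho^{-m}$. A small radius forces the differential of $f$ to be close to a matrix of lower rank. Seen from a typical point of $X$, it is $\e$-close with probability of order $\e^{m+2}$, and this explains the exponent in $S_m$.

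The lower bound is a barrier argument, run at all the scales that matter. At each of them we first pay for an almost degenerate affine part, and then superpose a barrier. For Theorem \ref{thm:asymp}, the bound on $\int_X\rho^{-m}$ shows that most components live at a single scale, which may vary from one component to another. At that scale they survive a coupling of $f$ with $f^\flat$.

\subsection{Structure of the paper}
Section \ref{sec:prelim} collects the Gaussian estimates. The upper and lower bounds occupy Sections \ref{sec:upper} and \ref{sec:lower}. We prove Theorem \ref{thm:main} and Corollary \ref{cor:slices} in Section \ref{sec:slice}, and Theorem \ref{thm:asymp} in Section \ref{sec:flat}. Section \ref{sec:ex} contains examples.

\subsection{Notes}
Nazarov and Sodin \cite{NS2} proved a law of large numbers for the component count of ensembles with a local scaling limit. Sarnak and Wigman \cite{SW} studied topological types, and Wigman \cite{Wigman} studied Betti numbers, again in the presence of such a limit. In higher codimension, Gayet and Welschinger \cite{GW2} found the order of the Betti numbers for Kostlan-type sections; in $\RP^n$ this covers degrees that differ by bounded amounts. The closest result without a nontrivial scaling limit is Rivera's \cite{Rivera}. For the weights $\ell^{-n/2}$, $\ell\le d$, and their analogues on closed manifolds, he obtained the order $d^n/\sqrt{\log d}$. This agrees with \eqref{eq:main}, since in that case $\delta\asymp d/\sqrt{\log d}$ and $S_{n-1}\asymp d^{n-1}$.

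Several of our tools are borrowed. The barrier method comes from \cite{NS1} and its $C^1$ form from \cite{GW1,GW2}. Pinning the value of the field before adding a barrier is an idea of \cite{Rivera}; here we pin the whole $1$-jet. The model functions are those of Canzani and Sarnak \cite{CS}, who build on \cite{EP}, and we move them to the sphere by the inverse localization of \cite{EPT}. Integrals of a negative power of a local feature size are a familiar measure of complexity in subdivision algorithms \cite{BKY,CET}. The nerve argument is classical (compare \cite{Petersen}), and our dominant scales are a form of the frequency envelopes of \cite{Tao}.

\section{Random invariant systems}\label{sec:prelim}

\subsection{Conventions and normalization}
Constants $c,C$ depend only on $n$ unless we indicate otherwise. For a matrix with $k$ rows, $\|\cdot\|$ is the operator norm and $\sigma(\cdot)$ is the $k$-th singular value. We write $B(x,r)$ for closed balls, $B_r=B(0,r)\subset\RR^n$, and $\osc_B u=\sup_{x,x'\in B}\|u(x)-u(x')\|$.

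From now on we regard $f$ as a map on $S^n$ and replace it by $\Lambda^{-1/2}f$. This changes none of $X,\delta,F,w_j$, and it makes $\Lambda=I$. The matrix $\Lambda$ does not mix equations of even and odd degree, so we still have $f(-x)=Of(x)$ for a fixed orthogonal matrix $O$.

Fix $o\in S^k\subset\dots\subset S^n$ and identify $T_oS^{k+p}$ with $\RR^{k+p}\subset\RR^n$. Put
\[
g=f\circ\exp_o,\qquad V=g(0),\qquad M=Dg(0),
\]
and let $M_p$ consist of the first $k+p$ columns of $M$.

A coordinate of $h_\ell$ has covariance $\tilde C_\ell(\langle x,x'\rangle)$, where $\tilde C_\ell$ is the Gegenbauer polynomial with $\tilde C_\ell(1)=1$ and $\tilde C_\ell'(1)=\lambda_\ell^2/n$. Hence $V$ has covariance $A$, the entries of $M$ are independent standard Gaussians, and $V$ is independent of $M$. The same holds for the $1$-jet of $f^\flat$. For $\ell\ge1$, the derivatives of order $s$ of $h_\ell$ have standard deviation at most $C_s\ell^s$. Together with the Mehler--Heine formula \cite[Thm.~8.1.1]{Szego}, this gives
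\begin{equation}\label{eq:MH}
\tilde C_\ell\big(\langle\exp_o(y/\lambda_\ell),\exp_o(y'/\lambda_\ell)\rangle\big)\longrightarrow\J(y-y')\qquad(\ell\to\infty),
\end{equation}
locally uniformly with all derivatives.

\subsection{The Kac--Rice formula}
Since $A$ is invertible, zero is almost surely a regular value of $f$, of its restrictions to the spheres $S^{k+p}$, and of $f^\flat$. Let $\Jac M_p=\det(M_pM_p^{T})^{1/2}$. Define a probability measure $\PP_p$ by
\[
\EE_p\Phi=\EE[\Phi\,\Jac M_p\mid V=0]\,/\,\EE\Jac M_p ,
\]
where conditioning is by Gaussian regression. If $\Phi(x,f)\ge0$ is a Borel weight, invariant under the isometries of the slice, then
\begin{equation}\label{eq:KR}
\EE\int_{X_p}\Phi(x,f)\,dx=\vol(\RP^p)\,\delta\,\EE_p\Phi(o,f),
\end{equation}
with $\vol(\RP^0)=1$. This is the weighted Kac--Rice formula \cite[Thm.~6.10]{AW}, \cite[Thm.~7.1]{AAL}. It extends from continuous to Borel weights because both sides are integrals against measures. The constant comes from $\EE\Jac M_p=(2\pi)^{k/2}\vol(\RP^p)/\vol(\RP^{k+p})$. The choice $p=0$, $\Phi=1$ gives the formula for $\delta$ stated above. For $f^\flat$ and $p=m$, the same formula holds with the right side divided by $\vol(\RP^n)$ and read as a density per unit volume.

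\subsection{Dominant scales}
Put
\[
\e_j=\sqrt{w_j},\qquad \chi(t)=\min(t,t^{1/5}),\qquad \omega(r)=\sum_j\e_j\,\chi(2^jr).
\]
The function $\omega$ is increasing, $\omega(Rr)\le R\omega(r)$ for $R\ge1$, and $\omega(r)\ge r$ for $r\le1$. Let $\beta=n/(n+2)$ and $\theta(s)=\max(2^{-s/4},2^{-\beta s})$. We call $j$ \emph{dominant} if $\e_i\le\theta(i-j)\e_j$ for all $i\ge0$.

\begin{lemma}\label{lem:sums}
Let $1\le p\le m$.
\begin{itemize}
\item[(a)] $c\le\int_0^\infty\omega(r)^{p+2}r^{-p-1}dr\le CS_p$. In particular $\omega(r)^{p+2}\le CS_pr^p$.
\item[(b)] $\sum_{j\ \mathrm{dominant}}2^{jp}\e_j^{p+2}\ge cS_p$.
\item[(c)] If $j$ is dominant and $R\ge1$, then $\omega(R2^{-j})\le CR\e_j$.
\item[(d)] Let $L=2^j$ with $j$ dominant, or let $L=S_p^{1/p}$. Then $\sum_{\ell\le C_1L}\Lambda_\ell\ge\frac12I$ and $A\ge c_1L^{-2}I$. In particular $\delta\le CS_p^{k/p}$.
\end{itemize}
\end{lemma}

\begin{proof}
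Let $\alpha=p/(p+2)$, so that $1/3\le\alpha<\beta$. Let $t_j=2^{j\alpha}\e_j$, so that $S_p=\sum t_j^{p+2}$. For $i\in\mathbb Z$,
\begin{equation}\label{eq:conv}
2^{i\alpha}\omega(2^{-i})=\sum_jt_j\,2^{-(j-i)\alpha}\chi(2^{j-i}),\qquad\text{and}\qquad\sum_{s\in\mathbb Z}2^{-s\alpha}\chi(2^s)<\infty .
\end{equation}
Young's inequality gives the upper bound in (a). The lower bound follows from $\omega(r)\ge r$ on $[0,1]$.

For (b), given $i$, choose $j=j(i)$ maximizing $\e_j/\theta(j-i)$. Since $\theta(s+s')\le\theta(s)\theta(s')$, for every $i'$ we have
\[
\e_{i'}\le\e_j\,\theta(i'-i)/\theta(j-i)\le\e_j\,\theta(i'-j).
\]
So $j$ is dominant. Also $\e_i\le\e_j/\theta(j-i)$, which gives $t_i\le2^{-c|i-j|}t_j$ because $1/4<\alpha<\beta$. Raise this to the power $p+2$ and sum over $i$.

Part (c) follows from $\sum_{s\in\mathbb Z}\theta(s)\chi(2^s)<\infty$.

In both cases of (d) we have $w_i\le(L2^{-i})^{1/2}$ for $2^i\ge L$. Hence $\sum_{\ell>C_1L}\tr\Lambda_\ell\le1/2$ for a suitable $C_1$. Finally $A\ge\sum_{1\le\ell\le C_1L}\ell^{-2}\Lambda_\ell$ and $\delta=(\det A)^{-1/2}$.
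\end{proof}

\subsection{Two Gaussian estimates}
For $x\in S^n$ we view $Df(x)$ as a $k\times(n+1)$ matrix that annihilates $x$. For a ball $B$ of radius $r\le1$ put
\[
[f]_B=\osc_BDf+r\sup_B\|Df\| ,
\]
and define $[f^\flat]_B$ in the same way. By the chain rule, for $B\subset B(o,1)$ and $y\in B_1$,
\begin{equation}\label{eq:chart}
\osc_{B_1\cap\,\exp_o^{-1}B}Dg\le C[f]_B,\qquad \sigma(Dg(y))\ge\tfrac12\sigma(Df(\exp_oy)).
\end{equation}
Conversely, $[f]_{B(o,r)}\le C(\osc_{B_r}Dg+r\|M\|)$.

\begin{lemma}\label{lem:osc}
For $r\le1$ we have $\EE[f]_{B(o,r)}\le C\omega(r)$ and $\EE[f^\flat]_{B_r}\le C\omega(r)$.
\end{lemma}

\begin{proof}
Let $g^j$ be the part of $g$ with $2^j\le\ell<2^{j+1}$. On $B_2$, its derivatives of order $s\ge1$ have standard deviation at most $C_s2^{j(s-1)}\e_j$. Apply Sobolev's inequality on a ball of radius $2^{-j}$ centered in $B_1$. For $s=1,2$, it shows that the supremum of $\|D^sg^j\|$ on this ball has $L^{5n}(\PP)$ norm at most $C2^{j(s-1)}\e_j$.

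If $2^jr\le1$, the case $s=2$ gives $\EE\osc_{B_r}Dg^j\le C\e_j2^jr$. If $2^jr>1$, cover $B_r$ by $C(2^jr)^n$ such balls. The case $s=1$ then gives $\EE\osc_{B_r}Dg^j\le C\e_j(2^jr)^{1/5}$. Sum over $j$ and use $r\le\omega(r)$. The proof for $f^\flat$ is the same.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $0\le p\le m$. Let $W$ be a random $C^1$ map on a ball, centered and jointly Gaussian with $f$, and let $\|\cdot\|_*$ be a continuous seminorm with $\EE\|W\|_*\le\eta$. Then
\begin{equation}\label{eq:reg}
\|W\|_*\le C\eta\,\big(|A^{-1/2}V|+\|M_p\|+\zeta\big),
\end{equation}
where $\zeta\ge0$ depends only on the part of $W$ orthogonal to $(V,M_p)$, and $\EE\zeta^q\le C_q$ for all $q\geq 1$. Moreover,
\begin{equation}\label{eq:small}
\PP_p\{\sigma(M_p)\le\|W\|_*\}\le C\eta^{p+2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $W=\sum\xi_iW_i+W^\perp$. Here the $\xi_i$ are the entries of $A^{-1/2}V$ and $M_p$, the $W_i$ are deterministic, and $W^\perp$ is independent of the $\xi_i$. Jensen's inequality gives $\|W_i\|_*\le C\eta$ and $\EE\|W^\perp\|_*\le\eta$. All moments of a Gaussian seminorm are comparable, so \eqref{eq:reg} holds with $\zeta=\|W^\perp\|_*/\eta$.

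For \eqref{eq:small} we may assume that $\eta$ is small. Let $s_1\ge\dots\ge s_k$ be the singular values of $M_p$. Under $\PP_p$ they are independent of $\zeta$, whose law is unchanged, and their density is
\[
C\prod_is_i^{p+1}e^{-s_i^2/2}\prod_{i<i'}(s_i^2-s_{i'}^2)\le Cs_k^{p+1}\prod_{i<k}e^{-s_i^2/4}.
\]
By \eqref{eq:reg} with $V=0$, the event in \eqref{eq:small} implies $s_k\le C\eta(s_1+\dots+s_{k-1}+\zeta)$. Now integrate, starting with $s_k$.
\end{proof}

\section{Upper bounds and the regularity radius}\label{sec:upper}

We use the following form of the implicit function theorem, which is a consequence of the contraction principle.
\begin{itemize}
\item[(G)] Suppose that $u:B(y,s)\to\RR^k$ is $C^1$, that $u(y)=0$, and that $\|Du-Du(y)\|<\eta\,\sigma(Du(y))$ on $B(y,s)$, with $\eta\le1/10$. Consider the product of the balls of radius $s/2$ in $\ker Du(y)$ and in its orthogonal complement, centered at $y$. In this product, the zero set of $u$ is the graph of a $2\eta$-Lipschitz function over the whole first ball.
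\end{itemize}

Let $0<\kappa\le\kappa_0$, where $\kappa_0=\kappa_0(n)$ is small. Call a ball $B$ \emph{regular} if $[f]_B<\kappa\inf_B\sigma(Df)$. Let $\rho(x)$ be the supremum of the radii of the regular balls centered at $x$, or $0$ if there are none. A ball inside a regular ball is regular, so $\rho$ is $1$-Lipschitz. It descends to $\RP^n$, and $0<\rho\le\kappa$ on $X$. By \eqref{eq:chart} and (G), for $x\in X$ and $t\le\rho(x)/4$,
\begin{equation}\label{eq:disc}
\begin{gathered}
\vol(X\cap B(x,t))\asymp t^m,\\
X\cap B(x,t)\text{ lies in a disc contained in }X\cap B(x,2t).
\end{gathered}
\end{equation}
For $Y\subset X$ define $\mu(Y)=\int_Y\rho^{-m}$. We make the same definitions for $f^\flat$.

\begin{prop}\label{prop:nerve}
If zero is a regular value of $f$, then $b(X)\le C\mu(X)$.
\end{prop}

\begin{proof}
Let $a\le1/10$ be a small constant. Take a maximal family of disjoint balls $B(x_i,r_i/5)$ with $x_i\in X$ and $r_i=a\rho(x_i)$. By \eqref{eq:disc} it has at most $Ca^{-m}\mu(X)$ members. Since $\rho$ is $1$-Lipschitz, the interiors of the balls $B(x_i,r_i)$ cover $X$, and two of these balls that meet have radii within a factor $2$. So each meets at most $N$ others, with $N$ depending on $n$ but not on $a$. The nerve $\mathcal N$ of this cover of $X$ therefore has dimension at most $N$, and at most $Ca^{-m}\mu(X)$ simplices. A partition of unity gives a map $P:X\to\mathcal N$.

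Define $Q:\mathcal N\to X$ by sending the vertex $i$ to $x_i$ and extending over successive skeleta. By \eqref{eq:disc} and induction on $q\le N$, a $q$-simplex can be mapped into $B(x_i,C_qr_i)$ for each of its vertices $i$. The constants $C_q$ do not depend on $a$, and the induction goes through if $a$ is small in terms of $C_N$.

The map $QP$ moves each $x$ by at most $Ca\rho(x)$. Take a fine triangulation of $X$ and apply the same induction to the cells of $X\times[0,1]$. For small $a=a(n)$ this gives a homotopy from $QP$ to the identity. Hence $H_*(X)$ injects into $H_*(\mathcal N)$.
\end{proof}

\begin{thm}[The upper bound]\label{thm:upper}
For both $f$ and $f^\flat$, the radius $\rho$ at the base point satisfies $\EE_m\rho^{-m}\le C_\kappa S_m$. Consequently $\EE b(X)\le C\delta S_m$.
\end{thm}

\begin{proof}
If $B=B(o,r)$ is not regular, then $[f]_B\ge\kappa(\sigma(M)-[f]_B)$, so $\sigma(M)\le2\kappa^{-1}[f]_B$. Lemmas \ref{lem:osc} and \ref{lem:reg} give $\PP_m\{\rho(o)<r\}\le C_\kappa\omega(r)^{m+2}$ for $r\le1$. By Lemma \ref{lem:sums}(a),
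\[
\EE_m\rho(o)^{-m}=1+m\int_0^1\PP_m\{\rho(o)<r\}\frac{dr}{r^{m+1}}\le C_\kappa S_m .
\]
The flat case is identical. For the last assertion take $\kappa=\kappa_0$, and use \eqref{eq:KR} and Proposition \ref{prop:nerve}.
\end{proof}

\section{Lower bounds using barriers at many scales}\label{sec:lower}

Fix $0\le p\le m$ and a solution $\psi$ of $\Delta\psi+\psi=0$ on $\RR^{p+1}$ with $\psi(0)=0$. Let $\Sigma$ be a compact union of components of $\{\psi=0\}$, with more than one point, along which $\nabla\psi\ne0$. In this section constants may also depend on $\psi$ and $\Sigma$.

\begin{thm}[The lower bound]\label{thm:lower}
There are $c,R,j_0>0$ such that the following holds for every dominant $j\ge j_0$. With probability at least $c\,\delta\,2^{-jk}\e_j^{p+2}$, the ball $B(o,R2^{-j})$ contains a union of components of $X_p$ that is diffeomorphic to $\Sigma$ and has diameter at least $c2^{-j}$.
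\end{thm}

We work with the rescaled field $G(y)=Lg(y/L)$, and write $\|\cdot\|_{CM}$ for its Cameron--Martin norm. Split the coordinates on $\RR^{k+p}$ as $(z,y')\in\RR^{p+1}\times\RR^{k-1}$; for $k=1$ the variable $y'$ is absent. Choose $R\ge2$ with $\Sigma\subset\{|z|<R-1\}$. For small $\tau>0$ put
\[
U=\{|z|\le R-1,\ |y'|\le\tau\}\subset B_R .
\]
For a function $u$ and $t>0$, put $u^t(y)=u(ty)/t$. Implied constants in $O(\cdot)$ do not depend on $\tau$.

The proof rests on two lemmas. The first constructs the barrier. The second gives the price of prescribing the affine part and then adding the barrier.

\begin{lemma}\label{lem:barrier}
Let $j\ge j_0(\tau)$ be dominant and let $L=2^j$. After an orthogonal change of coordinates in $\RR^k$, there are $t\in[1,3]$ and $H$ with $\|H\|_{CM}\le C_\tau$ such that
\[
\e_j^{-1}H(z,y')=(y',\psi^t(z))+O(\tau^2)\quad\text{in }C^1(U).
\]
\end{lemma}

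\begin{lemma}\label{lem:price}
Suppose that $1\le R'\le L$ and $A\ge c_1L^{-2}I$, and let $\|H\|_{CM}\le K$. Let $\mathcal A$ be a Borel set of affine maps $\RR^{k+p}\to\RR^k$ with coefficients in $[-2,2]$, of Lebesgue measure $|\mathcal A|$. With probability at least $c_K\delta L^{-k}|\mathcal A|$, there is $a\in\mathcal A$ such that
\[
\|G-H-a\|_{C^1(B_{R'}\cap\RR^{k+p})}\le C_2R'\,\omega(R'/L).
\]
The constant $C_2$ depends only on $n$.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:barrier}}
Norm the scalar harmonics of degree $\ell$ so that $\tilde C_\ell$ is their reproducing kernel.

\emph{Claim.} Let $u$ solve $\Delta u+u=0$ on $\RR^n$ with $u(0)=0$. For large $L$ and every $1\le\ell\le\max(C_1,2)L$, there is a harmonic $\phi_\ell$ of degree $\ell$ and norm at most $C_{u,\tau}$ such that
\[
\tilde u_\ell(y):=\frac L{\lambda_\ell}\,\phi_\ell(\exp_o(y/L))\qquad\text{satisfies}\qquad\|\tilde u_\ell-u^{\lambda_\ell/L}\|_{C^1(B_R)}\le\tau^2 .
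\]

Suppose first that $\lambda_\ell/L\le t_0$, with $t_0$ small. Take the harmonic of least norm with value $0$ and gradient $\lambda_\ell\nabla u(0)$ at $o$. Its norm is $\sqrt n\,|\nabla u(0)|$, so its second derivatives are at most $C_u\lambda_\ell^2$. Both $\tilde u_\ell$ and $u^{\lambda_\ell/L}$ are then within $C_ut_0$ of $\langle\nabla u(0),y\rangle$ in $C^1(B_R)$. Fix $t_0$ so that this suffices.

In the remaining range, $\lambda_\ell/L$ lies in a fixed compact subset of $(0,\infty)$ and $\ell$ is large. On any ball, $u$ is a $C^1$ limit of finite sums of plane waves of frequency one \cite[Section 2]{CS}. It is therefore also a $C^1$ limit of finite sums $\sum a_i\J(y-y_i)$. Indeed, a compactly supported distribution that annihilates all translates of $\J$ has a Fourier transform vanishing on the unit sphere, so it annihilates the plane waves. Fix a sufficiently good approximation of this kind and put
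\[
\phi_\ell=\sum a_i\,\tilde C_\ell(\langle\,\cdot\,,\exp_o(y_i/\lambda_\ell)\rangle).
\]
Its norm is at most $\sum|a_i|$, and \eqref{eq:MH} proves the claim.

Note that $\Lambda_\ell/\lambda_\ell=n^{-1/2}A_\ell^{1/2}\Lambda_\ell^{1/2}$. Hence, for $v\in\RR^k$ and any set $\mathcal I$ of admissible degrees,
\begin{equation}\label{eq:CM}
\Big\|\sum_{\ell\in\mathcal I}\Lambda_\ell v\,\tilde u_\ell\Big\|_{CM}^2\le C_{u,\tau}^2\,\langle\Lambda_{\mathcal I}v,v\rangle,\qquad\text{where }\Lambda_{\mathcal I}=\sum_{\ell\in\mathcal I}\Lambda_\ell .
\end{equation}

For $L\le\ell<2L$ and $L$ large we have $\lambda_\ell/L\in[1,3]$. Split $[1,3]$ into $q\le3\tau^{-2}$ intervals of length at most $\tau^2$. For one of them, the set $\mathcal I$ of those $\ell\in[L,2L)$ with $\lambda_\ell/L$ in the interval satisfies $\tr\Lambda_{\mathcal I}\ge k\e_j^2/q$. Let $t$ be a point of that interval. The largest eigenvalue $\gamma$ of $\Lambda_{\mathcal I}$ is at least $\e_j^2/q$. Choose an orthonormal basis $e_1,\dots,e_k$ of $\RR^k$ with $\Lambda_{\mathcal I}e_k=\gamma e_k$. Apply the claim to $u=\psi(z)$ and put
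\[
H_k=\e_j\gamma^{-1}\sum_{\ell\in\mathcal I}\Lambda_\ell e_k\,\tilde u_\ell .
\]
We have $\sum_{\mathcal I}\|\Lambda_\ell\|\le\tr\Lambda_{\mathcal I}\le k\gamma$, so $H_k/\e_j=\psi^t(z)e_k+O(\tau^2)$ in $C^1(U)$. By \eqref{eq:CM}, $\|H_k\|_{CM}^2\le C_\tau\e_j^2/\gamma\le C_\tau q$.

Now let $\mathcal I'=\{1\le\ell\le C_1L\}$, so that $\Lambda_{\mathcal I'}\ge\frac12I$ by Lemma \ref{lem:sums}(d). For $i<k$ apply the claim to $u=\sin y'_i$ and put
\[
H_i=\e_j\sum_{\ell\in\mathcal I'}\Lambda_\ell\Lambda_{\mathcal I'}^{-1}e_i\,\tilde u_\ell .
\]
For bounded $s>0$ we have $s^{-1}\sin(sy_i')=y_i'+O(\tau^2)$ in $C^1(U)$, and $\sum_\ell\|\Lambda_\ell\|\le k$. So $H_i/\e_j=y_i'e_i+O(\tau^2)$ in $C^1(U)$, and $\|H_i\|_{CM}\le C_\tau$ by \eqref{eq:CM}. Take $H=H_1+\dots+H_k$.\qed

\subsection{Proof of Lemma \ref{lem:price}}
The affine part of $G$ on $\RR^{k+p}$ is $a(y)=LV+M_py$. When $a\in\mathcal A$, the hypothesis on $A$ gives $|A^{-1/2}V|+\|M_p\|\le C$. So the density of $a$ on $\mathcal A$ is at least $c\det(L^2A)^{-1/2}=c\,\delta L^{-k}$.

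Apply \eqref{eq:reg} to the seminorm $\osc_{B_{R'}}DG$, whose mean is at most $C\omega(R'/L)$. Let $\Omega=\{a\in\mathcal A\}\cap\{\zeta\le C\}$, with $C$ so large that the second event has probability at least $1/2$. The two events are independent, so $\PP(\Omega)\ge c\,\delta L^{-k}|\mathcal A|$. On $\Omega$ the desired inequality holds with $H=0$.

Let $\xi$ be the Gaussian variable associated with $H$; its variance is $\|H\|_{CM}^2\le K^2$. By the Cameron--Martin formula and Jensen's inequality,
\[
\PP\{G-H\in\Omega\}=\EE\big[1_\Omega\,e^{-\xi-\|H\|_{CM}^2/2}\big]\ge\PP(\Omega)\exp\big(-\EE[\,|\xi|\mid\Omega\,]-K^2/2\big).
\]
The regression of $\xi$ on $(V,M_p)$ is at most $CK$ in absolute value on $\Omega$. The remainder of $\xi$, together with $\zeta$, is independent of $(V,M_p)$. Hence $\EE[\,|\xi|\mid\Omega\,]\le CK$.\qed

\subsection{Proof of Theorem \ref{thm:lower}}
Let $L=2^j$ and $\e=\e_j$, and take $H$ from Lemma \ref{lem:barrier}. Split maps into $\RR^k=\RR^{k-1}\times\RR$ as $G=(G',G'')$. Let $\mathcal A$ consist of the affine maps $a=(a',a'')$ of the form
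\[
a'=y'+b'(z,y'),\qquad a''=\langle v,a'\rangle+\e\,b''(z).
\]
Here $v\in\RR^{k-1}$ and the affine map $b'$ have coefficients in $[-\tau^2,\tau^2]$, and the affine function $b''$ has coefficients in $[-1,1]$. For fixed $a'$, the map $(v,b'')\mapsto a''$ is linear with Jacobian $\e^{p+2}|\det\partial_{y'}a'|\ge\e^{p+2}/2$. So $|\mathcal A|\ge c_\tau\e^{p+2}$.

Apply Lemma \ref{lem:price} with $R'=R$ and the shift $\tau^{-2}H$, and use parts (c) and (d) of Lemma \ref{lem:sums}. With probability at least $c_\tau\delta L^{-k}\e^{p+2}$, there is $a\in\mathcal A$ such that, on $U$,
\[
G=a+\tau^{-2}\e\,\big((y',\psi^t(z))+E\big),\qquad\|E\|_{C^1(U)}=O(\tau^2).
\]
On this event, the system $G=0$ is equivalent to the vanishing of
\begin{align*}
(1+\tau^{-2}\e)^{-1}G'&=y'+O(\tau^2),\\
\tau^2\e^{-1}\big(G''-\langle v,G'\rangle\big)&=\psi^t(z)+\tau^2b''+E''-\langle v,y'+E'\rangle=\psi^t(z)+O(\tau^2),
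\end{align*}
with errors measured in $C^1(U)$.

For small $\tau$, the contraction principle shows that the first equation defines in $U$ a graph $y'=\varphi(z)$ over $\{|z|\le R-1\}$, with $\|\varphi\|_{C^1}=O(\tau^2)$. On this graph the second equation reads $\psi^t(z)+O(\tau^2)=0$, again in $C^1$. The compact regular zero set $\Sigma/t$ of $\psi^t$ is stable under small $C^1$ perturbations, uniformly for $t\in[1,3]$. Fixing $\tau$ small enough, we obtain a union of components in the interior of $U$ that is diffeomorphic and close to $\Sigma/t$.\qed

\section{Slice sampling}\label{sec:slice}

\subsection{Close pairs of zeros}

\begin{prop}\label{prop:F}
For $1\le p\le m$ we have $1+\int_0^1F(r)^{1+p/2}r^{-p-1}dr\asymp S_p$.
\end{prop}

\begin{proof}
Suppose that $g(0)=g(y)=0$ with $y\in\RR^k$ and $0<|y|\le r\le1$. Then $|M_0y|\le|y|\osc_{B_r}Dg$, so $\sigma(M_0)\le C[f]_{B(o,r)}$. By \eqref{eq:KR} and Lemmas \ref{lem:osc} and \ref{lem:reg}, we get $F(r)\le C\omega(r)^2$. Lemma \ref{lem:sums}(a) now gives the upper bound.

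For the lower bound, apply Theorem \ref{thm:lower} to $X_0$, with $\psi=\sin z$ and $\Sigma=\{0,\pi\}$, in each of $c2^{jk}$ disjoint balls of $\RP^k$. This gives $F(2R2^{-j})\ge c\e_j^2$ for dominant $j\ge j_0$. We may assume $4R2^{-j_0}\le1$. Integrate over the intervals $[2R2^{-j},4R2^{-j}]$. The scales $j<j_0$ contribute a bounded amount to $S_p$, so Lemma \ref{lem:sums}(b) shows that the integral is at least $cS_p-C$. This suffices.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\Sigma\subset\RR^{m+1}$ be a closed connected hypersurface. By \cite[Theorem 1 and its proof]{CS}, some entire solution of $\Delta\psi+\psi=0$ has a nodal component diffeomorphic to $\Sigma$ along which $\nabla\psi\neq0$. Translate $\psi$ so that $\psi(0)=0$.

Apply Theorem \ref{thm:lower} with $p=m$ in $c2^{jn}$ disjoint balls. For dominant $j\ge j_0$, the mean number of components of type $\Sigma$ with diameter in $[c2^{-j},2R2^{-j}]$ is at least $c\,\delta\,2^{jm}\e_j^{m+2}$. A component is counted for boundedly many $j$. So Lemma \ref{lem:sums}(b) gives
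\begin{equation}\label{eq:types}
\EE N_\Sigma(X)\ge c_\Sigma\,\delta\,(S_m-C_\Sigma).
\end{equation}
After changing the constants, this is the claim about $N_\Sigma$. Choosing for $\Sigma$ the sphere $S^m$ and the products $S^i\times S^{m-i}$, $0<i<m$, gives the lower bounds for all the $b_i$ when $S_m$ is large.

It remains to bound $\EE b_0(X)$ from below when $S_m$ is bounded. Let $L=CS_m^{1/m}$, with $C$ so large that $L\ge1$ and $C_2\omega(1/L)\le1/10$; this is possible by Lemma \ref{lem:sums}(a). By part (d) of that lemma we may apply Lemma \ref{lem:price} with $p=0$, $R'=1$, $H=0$, and $\mathcal A$ a small fixed neighbourhood of the identity. With probability at least $c\,\delta L^{-k}$, we have $|G(y)-y|\le1/2$ on the unit ball of $\RR^k$, and then $G$ has a zero by Brouwer's theorem. Hence $\EE b_0(X)\ge c\,\delta S_m^{-k/m}$. Together with \eqref{eq:types}, this gives $\EE b_0(X)\ge c\,\delta S_m$ in all cases.

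Theorem \ref{thm:upper} and Proposition \ref{prop:F} complete the proof of \eqref{eq:main}. Finally, the restriction of $f$ to $\RP^{k+p}$ is an invariant ensemble with the same $\Lambda$, $\delta$ and $F$. Apply \eqref{eq:main} to it, and use Proposition \ref{prop:F} for the original ensemble to recover $S_p$.\qed

\subsection{Proof of Corollary \ref{cor:slices}}
Part (i) follows from \eqref{eq:main} and the bound $S_m\ge c\,\delta^{m/k}$ of Lemma \ref{lem:sums}(d).

For (ii), we know that $\EE b_0(X\cap\RP^s)\asymp\delta S_{s-1}$. Since $S_p=\sum w_j(2^j\e_j)^p$, the ratios $S_p/S_{p-1}$ are nondecreasing by the Cauchy--Schwarz inequality. Also $S_1/S_0\ge c\,\delta$. So we may take $q_1=\delta$ and $q_s=CS_{s-1}/S_{s-2}$ for $s\ge2$.

Conversely, let $1\le q_1\le\dots\le q_n$. For $2\le s\le n$ put $v_s=q_2\cdots q_s/q_s^{s-1}$, so that $v_s\le v_2=1$. Choose an even integer $\ell_s$ between $q_s/\sqrt{v_s}$ and $3q_s/\sqrt{v_s}$. With independent harmonics of unit variance, set
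\[
f=q_1^{-1}h_0+\sum_{s=2}^n\ell_s^{-1}\sqrt{v_s}\;h_{\ell_s}^{(s)} .
\]
This is an invariant ensemble of even degree with $\Lambda\asymp1$ and $A\asymp q_1^{-2}$, so $\delta\asymp q_1$. For $1\le p\le n-1$ we have $S_p\asymp\max_sv_sq_s^p$. Since the $q_s$ are nondecreasing, the maximum is attained at $s=p+1$, where it equals $q_2\cdots q_{p+1}$.\qed

\section{Comparison with the flat model}\label{sec:flat}

\subsection{A coupling}

\begin{lemma}\label{lem:couple}
There is a jointly Gaussian coupling in which $g$ and $f^\flat$ have the same $1$-jet at $0$, and the numbers $E_i=\EE\sup_{B_{2^{-i}}}\|Dg-Df^\flat\|$ satisfy
\[
\sum_{i\ge0}2^{im}E_i^{m+2}=o(S_m)\qquad\text{as }S_m\to\infty,
\]
uniformly over invariant ensembles.
\end{lemma}

\begin{proof}
Identify the constant terms of the two fields. For $\ell\ge1$, let $u_\ell(y)$ be one coordinate of $h_\ell(\exp_o(y/\lambda_\ell))$, and let $u$ be a field with covariance $\J$. Since $\J$ is analytic, the derivatives of $u$ at $0$ span its Gaussian Hilbert space, which is infinite dimensional. So this space has an orthonormal basis $\beta_1(u),\beta_2(u),\dots$, where each functional $\beta_s$ is a finite combination of derivatives at $0$. We take the first $n+1$ to be $u(0)$ and the $\sqrt n\,\partial_iu(0)$.

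The first $n+1$ variables $\beta_s(u_\ell)$ are also orthonormal. By \eqref{eq:MH}, the Gram matrix of any fixed number of the $\beta_s(u_\ell)$ tends to the identity. Apply the Gram--Schmidt process to their longest linearly independent initial segment, and identify the resulting variables with $\beta_1(u),\beta_2(u),\dots$. Extend this to an isometric embedding of the finite dimensional Gaussian space of $u_\ell$ into that of $u$.

In this coupling the $1$-jets agree, and $\beta_s(u_\ell)\to\beta_s(u)$ in $L^2$ for each $s$. By \eqref{eq:MH}, each derivative of $u_\ell$ at a point $y$ converges weakly in $L^2$ to the same derivative of $u$, and the norms converge. So the convergence is strong. It is locally uniform in $y$, because the derivatives of the next order are bounded in $L^2$. We use independent copies of this coupling for all $\ell$ and all coordinates.

Let $E_{ij}$ be defined as $E_i$, but using only the degrees $2^j\le\ell<2^{j+1}$. The differentials of the two blocks agree at $0$, so the proof of Lemma \ref{lem:osc} gives $E_{ij}\le C\e_j\chi(2^{j-i})$. For fixed $j-i$, Sobolev's inequality and the convergence just proved give $E_{ij}\le o(1)\e_j$ as $j\to\infty$, with $o(1)$ independent of the ensemble.

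Now argue as in \eqref{eq:conv}, with $p=m$, splitting the sum at $j=j_1$. By dominated convergence, the terms $j\ge j_1$ are bounded by a convolution whose kernel has $\ell^1$ norm $\eta(j_1)\to0$. Also $\sum_{j<j_1}2^{jm}\e_j^{m+2}\le2^{j_1m}$. Young's inequality bounds the sum in the statement by $C\eta(j_1)^{m+2}S_m+C2^{j_1m}$.
\end{proof}

\subsection{Stability of a component}
We work under $\PP_m$ on the coupled space. Both fields then vanish at the base point and have differential $M$ there. Let $Y$ and $Y^\flat$ be the components of $X$ and of $\{f^\flat=0\}$ through the base point.

\begin{lemma}\label{lem:stable}
For $\kappa\le\kappa_0$ and $T\ge1$ there is $K=K(n,\kappa,T)\ge2$, a power of $2$, with the following property. Suppose that
\begin{equation}\label{eq:three}
\mu(Y)\le T,\qquad r:=\rho(o)\le K^{-2},\qquad\sup_{B_{Kr}}\|Dg-Df^\flat\|\le\sigma(M)/K .
\end{equation}
Then $Y$ and $Y^\flat$ are compact and diffeomorphic, and $\vol Y^\flat=(1+O(\kappa))\vol Y$, with an implied constant depending only on $n$. The same holds with the roles of the two fields exchanged.
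\end{lemma}

\begin{proof}
By \eqref{eq:disc}, a family of disjoint balls $B(x,\rho(x)/50)$ with $x\in Y$ has at most $CT$ members. Take a maximal one. The concentric balls of radius $\rho(x)/10$ cover the connected set $Y$. On the union of two of them that meet, $\rho$ and $\sigma(Df)$ vary by at most a factor $2$. Chaining, we find $N=N(n,T)$ such that
\[
Y\subset B(o,Nr),\qquad\text{and}\qquad\rho\ge r/N,\quad\sigma(Df)\ge\sigma(M)/N\quad\text{on }Y .
\]
Take $K$ large in terms of $N$ and $\kappa$. We may then work in the chart $\exp_o$, which distorts volumes on $B_{Kr}$ by a factor $1+O(\kappa)$.

Let $s=r/(20N)$. For $y\in Y$, the ball $B(y,10s)$ lies in $B_{2Nr}$. On this ball, by \eqref{eq:chart} and \eqref{eq:three}, both $Dg$ and $Df^\flat$ differ from $Dg(y)$ by at most $C\kappa\,\sigma(Dg(y))$. Also $\sigma(Dg(y))\ge\sigma(M)/(2N)$, and $|g-f^\flat|\le2Nr\,\sigma(M)/K$ on the ball.

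Put $g_t=g+t(f^\flat-g)$ for $0\le t\le1$, and consider the time dependent vector field
\[
-Dg_t^{T}\,(Dg_tDg_t^{T})^{-1}(f^\flat-g).
\]
Within distance $10s$ of $Y$ it has length at most $CN^2r/K\le\kappa s$. Its flow preserves the equation $g_t=0$, fixes $0$, and moves the points of $Y$ by at most $\kappa s$. At time one it embeds $Y$ as a closed connected $m$-manifold through $0$ in the regular part of $\{f^\flat=0\}$. The image is therefore $Y^\flat$.

By (G), within distance $2s$ of any of its points, each of $Y$ and $Y^\flat$ is an $O(\kappa)$-Lipschitz graph. So a ball of radius $s$ centered on either one meets the other in a set of volume $(1+O(\kappa))v_ms^m$, where $v_m$ is the volume of the unit $m$-ball. Computing the measure of $\{(y,y')\in Y\times Y^\flat:|y-y'|\le s\}$ in the two orders compares the volumes. The argument is the same when the fields are exchanged.
\end{proof}

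\subsection{Proof of Theorem \ref{thm:asymp}}
Let $\Phi=1/\vol Y$ if $Y$ is compact with type in $\T$, and $\Phi=0$ otherwise. Define $\Phi^\flat$ in the same way. By \eqref{eq:disc} we have $\Phi\le C\rho(o)^{-m}$, and likewise for $\Phi^\flat$. Theorem \ref{thm:upper} with $\kappa=\kappa_0$ shows that $\EE_m\Phi$ and $\EE_m\Phi^\flat$ are at most $CS_m$.

A number of components is the integral of the reciprocal of their volume. So \eqref{eq:KR} gives
\[
\EE N_\T(X)=\vol(\RP^m)\,\delta\,\EE_m\Phi,\qquad\vol(\RP^n)\,\nu_\T(f^\flat)=\vol(\RP^m)\,\delta\,\EE_m\Phi^\flat .
\]
For the second identity, apply the Kac--Rice formula in $B_R$ to the components contained in $B_R$, and let $R\to\infty$ by dominated convergence. This also proves that the limit defining $\nu_\T$ exists.

Fix $\kappa$ and $T$, and let $K=2^q$ be given by Lemma \ref{lem:stable}. When \eqref{eq:three} holds, $\Phi\le(1+C\kappa)\Phi^\flat$. We bound the contribution to $\EE_m\Phi$ of each way in which \eqref{eq:three} can fail.

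First, at most $\mu(X)/T$ components have $\mu>T$. By \eqref{eq:KR} and Theorem \ref{thm:upper},
\[
\EE_m[\Phi;\ \mu(Y)>T]\le T^{-1}\,\EE_m\rho(o)^{-m}\le C_\kappa S_m/T .
\]
The same bound holds for $f^\flat$, by counting in $B_R$ and letting $R\to\infty$.

Second, the event $\rho(o)>K^{-2}$ contributes at most $CK^{2m}$.

Third, suppose that $\rho(o)\le K^{-2}$ and $2^{-i-1}<\rho(o)\le2^{-i}$, so that $i\ge q$. If the last inequality in \eqref{eq:three} fails, then $\sigma(M)\le K\sup_{B_{2^{q-i}}}\|Dg-Df^\flat\|$. By \eqref{eq:small}, this has $\PP_m$-probability at most $C(KE_{i-q})^{m+2}$. Since $\Phi\le C2^{im}$ here, the total contribution is at most $C_K\sum_i2^{im}E_i^{m+2}$, which is $o(S_m)$ by Lemma \ref{lem:couple}.

Adding these bounds, and then exchanging the two fields, we get
\[
|\EE_m\Phi-\EE_m\Phi^\flat|\le\big(C\kappa+C_\kappa/T+o(1)\big)S_m\qquad\text{as }S_m\to\infty,
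\]
uniformly in the ensemble and in $\T$. Choosing first $\kappa$ small and then $T$ large proves the first assertion. For the second, Theorem \ref{thm:main} and Lemma \ref{lem:sums}(d) give $\EE b_0(X)\asymp\delta S_m\le CS_m^{n/m}$. So $\EE b_0(X)\to\infty$ forces $S_m\to\infty$, and the error term is $o(\EE b_0(X))$.\qed

\section{Examples}\label{sec:ex}

\begin{example}[Coherent families]
Let $k=1$. In the notation of \cite{FLL}, $A_\ell\asymp p_d(\ell)^2(1+\ell)^{n-1}$. For a coherent family, $\delta$ has order $d^\lambda$, and $w_j\le Cx^{n+2}e^{-cx^2}$ with $x=2^jd^{-\lambda}$. Here the constants depend on the family. So $S_{n-1}=O(\delta^{n-1})$, and Corollary \ref{cor:slices}(i) recovers \eqref{eq:FLL}.
\end{example}

\begin{example}[Kostlan equations of unequal degrees]
With $\alpha=m/(m+2)$, Jensen's inequality gives, for any ensemble,
\begin{equation}\label{eq:fourth}
S_m\le\Big(\sum_j4^{j\alpha}w_j\Big)^{1+m/2}\le\Big(\sum_j4^jw_j\Big)^{m/2}.
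\end{equation}
For one Kostlan polynomial of degree $d$, the covariance $\langle x,x'\rangle^d$ gives $\delta=\sqrt d$ and $\sum4^jw_j\le Cd$. So $S_m\asymp d^{m/2}$, by \eqref{eq:fourth} and Lemma \ref{lem:sums}(d). For independent equations, $\delta$ is the product and $w_j$ is the average of the individual quantities. Hence independent Kostlan equations of arbitrary degrees $1\le d_1\le\dots\le d_k$ satisfy
\[
\EE b_0(X)\asymp\EE b(X)\asymp\sqrt{d_1\cdots d_k}\;d_k^{(n-k)/2}.
\]
Each $\EE b_i(X)$, $0\le i\le n-k$, has this order as soon as $d_k$ exceeds a constant depending only on $n$.
\end{example}

\begin{example}[Two scales]\label{ex:two}
Let $k=1$, let $d$ be odd, and fix $0<\gamma<(n-1)/(n+1)$. Take $f=h_1+d^{-1-\gamma}h_d$. Then $\delta\asymp1$, and the top block has $w_j\asymp d^{-2\gamma}$. So
\[
\EE b_0(X)\asymp d^{\,n-1-\gamma(n+1)}\longrightarrow\infty ,
\]
although a line meets $X$ in a bounded number of points on average. The fourth moment bound \eqref{eq:fourth} is too large here by a factor of order $d^{2\gamma}$.

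The covering argument of Lemma \ref{lem:osc}, with a larger exponent in place of $5n$, shows that $\EE\|h_d\|_{C^1(S^n)}\le C_\eta d^{1+\eta}$ for every $\eta>0$. So $f$ tends to the linear form $h_1$ in $C^1$, in probability. With probability tending to one, $X$ is isotopic to a hyperplane. Theorems \ref{thm:main} and \ref{thm:asymp} apply to this family, but $b_0(X)/\EE b_0(X)\to0$ in probability.
\end{example}

\begin{thebibliography}{99}

\bibitem{AAL} D. Armentano, J.-M. Aza\"is, J. R. Le\'on: \emph{On a general Kac--Rice formula for the measure of a level set}, arXiv:2304.07424.

\bibitem{AW} J.-M. Aza\"is, M. Wschebor: \emph{Level sets and extrema of random processes and fields}, Wiley, 2009.

\bibitem{BKY} M. Burr, F. Krahmer, C. Yap: \emph{Continuous amortization: a non-probabilistic adaptive analysis technique}, Electronic Colloquium on Computational Complexity, 2009.

\bibitem{CS} Y. Canzani, P. Sarnak: \emph{Topology and nesting of the zero set components of monochromatic random waves}, Comm. Pure Appl. Math. 72 (2019), arXiv:1701.00034.

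\bibitem{CET} F. Cucker, A. A. Erg\"ur, J. Tonelli-Cueto: \emph{On the complexity of the Plantinga--Vegter algorithm}, arXiv:2004.06879.

\bibitem{EP} A. Enciso, D. Peralta-Salas: \emph{Submanifolds that are level sets of solutions to a second-order elliptic PDE}, Adv. Math. 249 (2013).

\bibitem{EPT} A. Enciso, D. Peralta-Salas, F. Torres de Lizaur: \emph{Knotted structures in high-energy Beltrami fields on the torus and the sphere}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017).

\bibitem{FLL} Y. V. Fyodorov, A. Lerario, E. Lundberg: \emph{On the number of connected components of random algebraic hypersurfaces}, J. Geom. Phys. 95 (2015), arXiv:1404.5349.

\bibitem{GW1} D. Gayet, J.-Y. Welschinger: \emph{Lower estimates for the expected Betti numbers of random real hypersurfaces}, J. London Math. Soc. 90 (2014), 105--120.

\bibitem{GW2} D. Gayet, J.-Y. Welschinger: \emph{Expected topology of random real algebraic submanifolds}, J. Inst. Math. Jussieu 14 (2015), arXiv:1307.5287.

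\bibitem{Kostlan} E. Kostlan: \emph{On the expected number of real roots of a system of random polynomial equations}, in Foundations of Computational Mathematics, World Scientific, 2002.

\bibitem{LL} A. Lerario, E. Lundberg: \emph{Statistics on Hilbert's Sixteenth Problem}, Int. Math. Res. Not. (2015), arXiv:1212.3823.

\bibitem{NS1} F. Nazarov, M. Sodin: \emph{On the number of nodal domains of random spherical harmonics}, Amer. J. Math. 131 (2009), 1337--1357.

\bibitem{NS2} F. Nazarov, M. Sodin: \emph{Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions}, J. Math. Phys. Anal. Geom. 12 (2016), arXiv:1507.02017.

\bibitem{Petersen} P. Petersen: \emph{A finiteness theorem for metric spaces}, J. Differential Geom. 31 (1990).

\bibitem{Rivera} A. Rivera: \emph{Expected number of nodal components for cut-off fractional Gaussian fields}, arXiv:1801.06999.

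\bibitem{SW} P. Sarnak, I. Wigman: \emph{Topologies of nodal sets of random band limited functions}, Comm. Pure Appl. Math. 72 (2019), arXiv:1510.08500.

\bibitem{Szego} G. Szeg\H{o}: \emph{Orthogonal polynomials}, Amer. Math. Soc. Colloq. Publ. 23.

\bibitem{Tao} T. Tao: \emph{Global regularity of wave maps I. Small critical Sobolev norm in high dimension}, Int. Math. Res. Not. (2001).

\bibitem{Wigman} I. Wigman: \emph{On the expected Betti numbers of the nodal set of random fields}, arXiv:1903.00538.

\end{thebibliography}
\end{document}
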